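\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\M}{\mathcal{M}^{(2)}}
\newcommand{\F}{\mathcal{F}^{(2)}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\vtwo}{v^{(2)}}
\newcommand{\vtwoA}{v_A^{(2)}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\alg}{\textsc{OPS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\em #1:}}{\hfill$\blacksquare$\vskip\belowdisplayskip}

\title{A Short Analysis of Prior-Free Auctions\\ with Ordered Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Koutsoupias, Leonardi, and
Roughgarden that the Optimal Price Scaling auction earns a constant
fraction of the monotone price benchmark on every input. The only
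probabilistic estimate we need is that a random walk of $m$ steps has
expected largest rise at most $2\sqrt m$. The proof is self-contained,
gives an explicit constant, and applies to every scaling factor $w>1$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A prior-free auction must earn good revenue on each bid vector
separately, with no distribution to guide its prices. Its performance
is measured against a benchmark. For identical bidders and unlimited
supply, Goldberg et al.~\cite{G+06} used the fixed-price
benchmark~$\F$, the best revenue from one common price no larger than
the second-highest bid, and designed auctions that earn a constant
fraction of it.

Leonardi and Roughgarden~\cite{LR12} considered bidders who come in a
publicly known order, with the earlier ones expected to pay more.
Applying the framework of Hartline and Roughgarden~\cite{HR08}, they
arrived at the monotone price benchmark~$\M$, in which the price may
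fall along the order, and gave an $O(\log^* n)$-competitive auction for
$n$ bidders. Aggarwal and Hartline~\cite{AH06} had earlier approximated
monotone pricing up to a constant factor and an additive loss that
depends on the range of the bids.

Koutsoupias, Leonardi, and Roughgarden~\cite{KLR12} obtained a constant
ratio with the \textsc{Optimal Price Scaling} (\alg) auction. It
computes the best monotone prices on a geometric grid for a random half
of the bidders and offers them to the other half. The difficulty is
that the prices are fitted to the first half, and so might do much
worse on the second. Their proof controls this effect through a
recursively defined family of intervals, a matching procedure, a
charging scheme, and a padding argument.

Independently, Bhattacharya, Kulkarni, and Xu~\cite{BKX12} proved a
ratio of $2700$ for nearly the same auction, and the two groups later
published jointly~\cite{B+13,B+20}. The proof in~\cite{BKX12} is the
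simplest one we know of. It counts the intervals of bidders at each
price level, and uses a Chernoff bound and union bounds over intervals
and levels to show that all large intervals are split evenly. It
intersects this event with a second one, on which the sample has high
revenue. It then treats the top levels, the sparse levels, and the
dense levels separately, inside a case analysis on the ratio $\F/\M$.

\subsection{Our Results}

We prove the main theorem of~\cite{KLR12} (Theorem~3.1 there) for the
auction defined in that paper, by one computation of an expectation. At
most $\F/q$ bidders can afford a given grid price~$q$. Among them, those
who are offered~$q$ are consecutive. The surplus of one half over the
other in any consecutive block is bounded by the largest rise of a
random walk, whose expectation is at most $2\sqrt{\F/q}$. So fitting the
prices to the sample costs at most $2\sqrt{q\,\F}$ at price~$q$, and
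these costs form a geometric series with sum $O(\F)$.

This bound is valid for every interval and every level, however few
bidders they contain. We therefore need no tail bound, no union bound,
no classification of intervals or levels, and no case analysis on the
input. Section~\ref{sec:ops} contains the whole proof.
Section~\ref{sec:variants}, which the main theorem does not use,
applies it to two variants. In particular, it lowers the ratio proved
in~\cite{BKX12} for the auction of that paper from $2700$ to $134$. Our
comparisons are with the texts of~\cite{KLR12,BKX12}, and we make no
claim to the best known constant.

Several ingredients come from earlier work. The observations that few
bidders can afford a high price, and that it suffices to control all
intervals at each price, are from~\cite{BKX12}. Rounding the benchmark
prices, and asking that the top two bidders be in the sample, are as
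in~\cite{KLR12}. Lemma~\ref{lem:walk} is classical; we prove it by
squaring Lindley's recursion~\cite{L52}, a device from queueing
theory~\cite{K62}. Random walks appear in the analysis of fixed-price
random sampling by Feige et al.~\cite{FFHK05}, and Balcan et
al.~\cite{BBHM08} analyze random sampling auctions through uniform
convergence. In that language Lemma~\ref{lem:gap} is a bound on a
Rademacher complexity; Li and Barber~\cite{LB16} use the maximum of a
random walk for such a bound on monotone vectors in a statistical
setting. Our contribution is Lemma~\ref{lem:gap} and the short
derivation of the theorem from it.

\section{Preliminaries}
\label{sec:prelim}

A seller has an unlimited supply of a good. The bidders
$N=\{1,\ldots,n\}$, $n\ge2$, each want one copy and have valuations
$\vals=(v_1,\ldots,v_n)$, with $v_i\ge0$. An auction that offers each
bidder a price independent of that bidder's own bid is truthful, so we
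identify bids with valuations. We write $\vtwo$ for the second-highest
entry of~$\vals$.

A price vector $p$ is {\em monotone} if $p_1\ge\cdots\ge p_n\ge0$. Its
revenue from a set $S\subseteq N$ is
\[
R(p,S)=\sum_{i\in S\,:\,v_i\ge p_i}p_i .
\]
The two benchmarks are
\[
\F(\vals)=\max_{0\le q\le\vtwo} q\cdot|\{i: v_i\ge q\}|,
\qquad
\M(\vals)=\max_{\substack{p\text{ monotone}\\ p_1\le\vtwo}}R(p,N).
\]
An auction is {\em $\beta$-competitive} with a benchmark, where
$\beta\ge1$, if on every profile its expected revenue is at least the
benchmark divided by~$\beta$.

From now on we fix $\vals$ and drop it from the notation. The
definitions give
\[
2\vtwo\le\F\le\M .
\]
If $\vtwo=0$ then $\M=0$ and there is nothing to prove, so we assume
$\vtwo>0$.

\section{Optimal price scaling}
\label{sec:ops}

Figure~\ref{fig:alg} restates the auction of~\cite{KLR12}. It is
specified by a scaling factor $w>1$, for which~\cite{KLR12} suggests
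$w=25$, and by any truthful auction that is $\beta$-competitive
with~$\F$ for a constant~$\beta$. For example, one can take
$\beta=4$~\cite{G+06} or $\beta=3.12$~\cite{II10}. The auction is
truthful because the prices in Step~4 do not depend on the bids
of~$B$.\footnote{The maximum in Step~3 is attained. If $\vtwoA=0$, all
prices are~$0$. Otherwise let $u$ be the largest allowed price that does
not exceed any positive bid in~$A$. Raising all prices below $u$ to $u$
loses no revenue from~$A$, and only finitely many allowed prices are at
least~$u$.}

\begin{figure}[h]
\hrule\medskip
\textbf{Input}: The valuations $\vals$ of the ordered bidders $N$.
\begin{enumerate}
\item Toss a fair coin. On heads, run the auction that is
$\beta$-competitive with $\F$, and stop.
\item Put each bidder in $A$ or $B$ by an independent fair coin. Let
$\vtwoA$ be the second-highest valuation in $A$, or $0$ if $|A|<2$.
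\item Among the monotone vectors with entries in
$\{\vtwoA/w^k:k=0,1,\ldots\}$, choose one, $p$, that maximizes
$R(p,A)$. Break ties by any rule that ignores the bids of $B$.
\item Offer the price $p_i$ to each bidder $i\in B$.
\end{enumerate}
\caption{\textsf{The \alg\ auction.}\label{fig:alg}}
\medskip\hrule
\end{figure}

Throughout, let
\[
\gamma=\sum_{k\ge0}w^{-k/2}=\frac{1}{1-w^{-1/2}} .
\]

\begin{theorem}\label{thm:main}
For every $w>1$ and every valuation profile $\vals$, the \alg\ auction
has expected revenue at least $c_0\cdot\M(\vals)$, where
\[
c_0=\frac{1}{16\sqrt2\,\beta\gamma w}.
\]
\end{theorem}

For $w=25$ the competitive ratio is thus below $708\beta$, and for $w=2$
it is below $155\beta$.

We first bound the largest rise of a random walk. From this we deduce
that no monotone vector on a fixed grid earns much more from $A$ than
from~$B$. The theorem then follows by comparing $p$ with the rounded
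benchmark prices.

\subsection{Random signs}

\begin{lemma}\label{lem:walk}
Let $x_1,\ldots,x_m$ be independent uniform signs in $\{-1,+1\}$, and
let $D$ be the largest sum of a block of consecutive signs, the empty
block included. Then $\E[D]\le2\sqrt m$.
\end{lemma}

\begin{proof}
Let $Q_t$ be the largest sum of a suffix of $x_1,\ldots,x_t$, the empty
suffix included. Then $Q_0=0$ and $Q_t=\max\{0,Q_{t-1}+x_t\}$. Since
$x_t$ has mean zero and is independent of $Q_{t-1}$,
\[
\E[Q_t^2]\le\E[(Q_{t-1}+x_t)^2]=\E[Q_{t-1}^2]+1 .
\]
Hence $\E[Q_m]\le\sqrt{\E[Q_m^2]}\le\sqrt m$. The same holds for the
largest suffix sum $Q'_m$ of $-x_1,\ldots,-x_m$. Every block sum is a
difference of two suffix sums, so $D\le Q_m+Q'_m$.
\end{proof}

\subsection{Comparing the two halves}

Given a {\em top price} $q_0\in(0,\vtwo]$, put $q_k=q_0/w^k$. A {\em
grid vector} is a monotone price vector with entries in
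$\{q_0,q_1,\ldots\}\cup\{0\}$. The next lemma covers all grid vectors
at once, so it applies to one that is chosen after the partition is
seen.

\begin{lemma}\label{lem:gap}
Fix a top price $q_0$. There is a function $\Delta\ge0$ of the random
partition $(A,B)$, with $\E[\Delta]\le2\gamma\sqrt{\vtwo\F}$, such that
for every partition and every grid vector $r$,
\[
R(r,A)-R(r,B)\le\Delta .
\]
\end{lemma}

\begin{proof}
Give bidder $i$ the sign $x_i=+1$ if $i\in A$ and $x_i=-1$ if $i\in B$.
Let $N_k=\{i:v_i\ge q_k\}$, listed in the bidder order. This list does
not depend on the partition, and $q_k|N_k|\le\F$ because $q_k\le\vtwo$.
Let $D_k\ge0$ be the largest sum of signs over a block of consecutive
members of this list, and define $\Delta=\sum_{k\ge0}q_kD_k$.

Since $r$ is monotone, the members of $N_k$ with $r_i=q_k$ form such a
block, possibly empty. They are exactly the bidders who pay $q_k$
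under~$r$. Therefore
\[
R(r,A)-R(r,B)=\sum_{k\ge0}q_k\sum_{i\in N_k\,:\,r_i=q_k}x_i\le\Delta .
\]
By Lemma~\ref{lem:walk},
\[
\E[\Delta]\le2\sum_{k\ge0}q_k\sqrt{|N_k|}
\le2\sum_{k\ge0}\sqrt{q_k\F}
=2\gamma\sqrt{q_0\F}\le2\gamma\sqrt{\vtwo\F}.
\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q_0=\vtwo$, and let $p^*$ attain $\M$. We may assume that $p^*$ is
positive, since its zero entries earn nothing and can be raised to its
smallest positive entry. Round each $p^*_i$ down to the nearest $q_k$,
and call the result~$p'$. This vector is monotone and independent of the
partition. Every buyer under $p^*$ still buys, and pays at least a $1/w$
fraction as much, so $R(p',N)\ge\M/w$.

Fix two bidders with the highest valuations, and let $\ev$ be the event
that both are in~$A$. On $\ev$ we have $\vtwoA=q_0$, so the auction's
vector $p$ is a grid vector and $p'$ is one of the candidates in Step~3.
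Lemma~\ref{lem:gap} and the optimality of $p$ then give
\[
R(p,B)\ge R(p,A)-\Delta\ge R(p',A)-\Delta .
\]
Outside $\ev$ we have $R(p,B)\ge0\ge-\Delta$. So for every partition,
\[
R(p,B)\ge\mathbf 1_{\ev}\cdot R(p',A)-\Delta .
\]
For each bidder $i$, the event ``$\ev$ and $i\in A$'' prescribes at most
three coins, and so has probability at least $1/8$. Taking
expectations, the expected revenue $Y=\E[R(p,B)]$ of Steps~2--4
satisfies
\begin{equation}\label{eq:main}
Y\ge\frac{\M}{8w}-2\gamma\sqrt{\vtwo\F}
\ge\frac{\M}{8w}-\sqrt2\,\gamma\,\F ,
\end{equation}
where the last step uses $2\vtwo\le\F$.

The auction in Step~1 has expected revenue $X\ge\F/\beta$. With
$\lambda=\sqrt2\,\beta\gamma$, inequality~\eqref{eq:main} gives
$\lambda X+Y\ge\M/(8w)$. Since $\lambda\ge1$ and $Y\ge0$, the expected
revenue of \alg\ is
\begin{equation}\label{eq:mix}
\frac{X+Y}{2}\ge\frac{\lambda X+Y}{2\lambda}\ge\frac{\M}{16w\lambda}
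=c_0\cdot\M .
\end{equation}
\end{proof}

\section{Two Variants}
\label{sec:variants}

In this section we apply the same argument after changing first the
auction in Step~1 and then the grid in Step~3.

\subsection{A Second-Price Auction in the First Step}

The single-item second-price auction is truthful and earns~$\vtwo$. As
in the padding argument of~\cite{KLR12}, revenue of this order is all
that is needed from Step~1. The existence of an auction that is
$O(1)$-competitive with $\M$ therefore does not depend on any result
about~$\F$.

\begin{corollary}
If Step~1 runs the second-price auction, then \alg\ is
$512\gamma^2w^2$-competitive with~$\M$.
\end{corollary}

\begin{proof}
Let $\lambda=16\gamma^2w$. By $\F\le\M$ and the inequality of arithmetic
and geometric means,
\[
2\gamma\sqrt{\vtwo\F}\le\frac{\M}{16w}+\lambda\vtwo .
\]
The first inequality in~\eqref{eq:main} now gives
$\lambda X+Y\ge\M/(16w)$ with $X=\vtwo$. As in~\eqref{eq:mix},
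$(X+Y)/2\ge\M/(32w\lambda)$.
\end{proof}

\subsection{A Fixed Grid}

The event $\ev$ was used only to fix the grid and its top price. We can
do without it if the grid is chosen in advance.

\begin{proposition}\label{prop:fixed}
Suppose that the prices allowed in Step~3 are $0$ and the integer powers
of $w$ that are at most $\vtwoA$. Then
\[
\E[R(p,B)]\ge\frac{\M}{2w}-\vtwo-2\gamma\sqrt{\vtwo\F}.
\]
\end{proposition}

\begin{proof}
Let $q_0$ be the largest power of $w$ that is at most $\vtwo$. Then $p$
is a grid vector for every partition. Round $p^*$ down to $p'$ as
before; again $R(p',N)\ge\M/w$. Capping $p'$ at the largest allowed
price gives a candidate for Step~3, and changes only prices that exceed
$\vtwoA$. At most one bidder of $A$ accepts such a price, and that
bidder pays at most $\vtwo$. Hence $R(p,A)\ge R(p',A)-\vtwo$, and
Lemma~\ref{lem:gap} gives
\[
R(p,B)\ge R(p',A)-\vtwo-\Delta .
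\]
Take expectations and use $\E[R(p',A)]=R(p',N)/2$.
\end{proof}

Up to reversing the bidder order, the auction of~\cite{BKX12} is this
variant with $w=2$, $\beta=3.12$, and a particular way of breaking
ties. For $w=2$, Proposition~\ref{prop:fixed} and $2\vtwo\le\F$ give
$Y\ge\M/4-5.33\,\F$. Taking $\lambda=5.33\beta$ and arguing as
in~\eqref{eq:mix}, we obtain a competitive ratio of at most
$8\lambda<134$.

\end{document}
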